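\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Bernstein inequality]
{A short proof of the frequency localized heat flow and Bernstein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of D.~Li's estimate
$\|e^{-t|\nabla|^\alpha}P_Nf\|_q\le e^{-ctN^\alpha}\|P_Nf\|_q$ and of the
associated Bernstein inequality, for all $0<\alpha\le2$ and with the original
dependence on $q$. The proof averages the translates of $P_Nf$ against one
band-limited probability density. It needs no heat kernel bounds and no
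interpolation. For $\alpha=2$ the original statement also asserts that the
constant is independent of the dimension. A separate construction shows that
this assertion is false.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the dissipation of frequency localized functions by the
fractional Laplacian. Write $\hat f(\xi)=\int_{\R^d}f(x)e^{-2\pi ix\cdot\xi}dx$,
and for $0<\alpha\le2$ let $|\nabla|^\alpha$ be the Fourier multiplier with symbol
$(2\pi|\xi|)^\alpha$. Energy estimates for dissipative fluid equations in Besov
spaces rely on the Bernstein-type inequality
\begin{align}\label{bern}
\int_{\R^d}(|\nabla|^\alpha g)\,|g|^{q-2}g\,dx\ge c\,\|g\|_q^q,\qquad 1<q<\infty,
\end{align}
for real $g$ whose Fourier transform is supported in a fixed annulus.

For $\alpha=2$, \eqref{bern} is due to Danchin \cite{Dan1,Dan2} and Planchon
\cite{Pl}, who integrate by parts and treat $q>2$ and $q<2$ separately. The
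fractional version was introduced by Wu \cite{Wu} and proved for $q>2$ by Chen,
Miao and Zhang \cite{CMZ} through Besov space estimates. A semigroup approach is
due to Chamorro and Lemari\'e-Rieusset \cite{CL}. Li \cite{Li} reached all
$1<q<\infty$, with a constant independent of $q$ when $\alpha<2$, by differentiating
a heat flow estimate. He obtained that estimate by perturbing the symbol near
$\xi=0$ and showing, from the two-sided stable kernel bounds of \cite{BG}, that the
perturbed kernel stays positive. Li and Sire \cite{LS} later treated the torus by a
refined complex interpolation.

We give a direct proof of the heat flow estimate \cite[Theorem 1.1]{Li} in the
following form. Functions may be complex-valued, and $P_N$ is defined in
\eqref{lp}.

\begin{thm}[Heat flow estimate]\label{thm1}
Let $d\ge1$ and $0<\alpha<2$. There is $c=c(d,\alpha)>0$ such that for all
$1\le q\le\infty$, all dyadic $N>0$ and all $f\in L^q(\R^d)$,
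\begin{align}\label{heat1}
\|e^{-t|\nabla|^\alpha}P_Nf\|_q\le e^{-ctN^\alpha}\|P_Nf\|_q,\qquad t\ge0.
\end{align}
For $\alpha=2$ and $1<q<\infty$ we have, with an absolute constant $c_0>0$,
\begin{align}\label{heat2}
\|e^{t\Delta}P_Nf\|_q\le e^{-\frac{c_0}{d}\frac{q-1}{q^2}tN^2}\|P_Nf\|_q,
\qquad t\ge0.
\end{align}
\end{thm}

\begin{rem}\label{rem_abs}
Theorem \ref{thm1} differs from the statement in \cite{Li} at one point: there
$c_0/d$ is replaced by a constant $\tilde c$ which is called absolute. If
$\tilde c$ may depend on the dimension fixed at the outset, the statements
coincide. If it may not, the statement in \cite{Li} is false, by Theorem \ref{thm2}
below. The argument for $\alpha=2$ in \cite[Remark 1.4]{Li} interpolates
inequalities that hold only on a subspace of $L^q$, which the Riesz--Thorin theorem
does not allow. The same difficulty on the torus is pointed out in
\cite[Section 4]{LS}.
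\end{rem}

The proof yields the Bernstein inequality on the way, with no differentiation in
time.

\begin{cor}\label{cor1}
Let $1<q<\infty$, $f\in L^q(\R^d)$ and $g=P_Nf$. Then
\begin{align*}
\re\int_{\R^d}(|\nabla|^\alpha g)\,|g|^{q-2}\bar g\,dx\ge\kappa N^\alpha\|g\|_q^q,
\end{align*}
where $\kappa=c(d,\alpha)$ if $0<\alpha<2$, and
$\kappa=\frac{c_0}d\frac{q-1}{q^2}$ if $\alpha=2$.
\end{cor}

Here is the idea. Take a probability density $h$ with $\hat h$ supported near the
origin, so that $h*g=0$. Then $g$ has zero average correlation with its own
translates, and a quantity $E(y)\ge0$ measuring the loss of correlation under
translation by $y$ satisfies $\int Eh=1$. For $\alpha<2$ the left side of
\eqref{bern} is a multiple of $\int E(y)|y|^{-d-\alpha}dy$, and we are done because
$|y|^{-d-\alpha}$ dominates a multiple of $h$. For $\alpha=2$ it is
$\frac12\Delta E(0)$, and the triangle inequality in $L^2$ bounds $E$ by its Hessian
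at the origin.

The freedom to use a low frequency kernel which does not see $g$ is Li's
observation. The closest earlier argument is his proof of the periodic estimate
\cite[Theorem 1.10]{Li}, where a constant is subtracted from the heat kernel. We
compare $h$ with the explicit L\'evy measure instead, so the heat kernel never has
to be estimated. Nonnegative band-limited kernels are a classical tool for
Jackson-type theorems, and the use of norming functionals goes back to Lumer and
Phillips \cite{LP}. In Lemma \ref{lem1} the lower bound is the Stroock--Varopoulos
inequality, used for mean zero functions in a similar way in \cite{HMO}. The
two-sided form is also known, see \cite{LPS}.

Our second result justifies Remark \ref{rem_abs}. It is not used in the proof of
Theorem \ref{thm1}.

\begin{thm}[The rate must depend on the dimension]\label{thm2}
Let $1<q<2$, $T>0$ and $0<\eta<\frac12$. There are $d\ge1$ and a real Schwartz
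function $g$ on $\R^d$ such that
\begin{align*}
\supp\hat g\subset\{1-\eta<|\xi|<1+\eta\},\qquad
\|e^{T\Delta}g\|_q>(1-\eta)\|g\|_q.
\end{align*}
\end{thm}

\begin{rem}
Let the bump in \eqref{lp} be radial, with the same profile in all dimensions. The
symbol of $P_1$ equals $1$ on $|\xi|=1$. So for $\eta$ small, independently of $d$,
the function above is $P_1f$ with $f$ Schwartz. Taking $T$ large, we see that even
$\|e^{t\Delta}P_1f\|_q\le Ce^{-ct}\|P_1f\|_q$ cannot hold with $C,c>0$ depending
only on $q$. The analogous question on the discrete cube is the heat smoothing
conjecture of Mendel and Naor \cite[Remark 5.5]{MN}, see also \cite{HMO,EI}. We do
not treat the cube here, and we do not claim that the factor $1/d$ in \eqref{heat2}
is optimal.
\end{rem}

\begin{rem}
On $\R^d/\mathbb Z^d$ the proof in Section \ref{sec2} applies to mean zero
trigonometric polynomials, with $h$ the indicator function of
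$[-\frac12,\frac12]^d$. Passing to the limit in Fej\'er means gives the periodic
estimate \cite[Theorem 1.10]{Li}. This $h$ has covariance $\frac1{12}I$, so for
$\alpha=2$ the rate is $48(q-1)/q^2$. In the periodic case the constant is therefore
absolute, as stated there.
\end{rem}

\subsubsection*{Notations}
Fix a smooth $\varphi$ with $\varphi=1$ on $|\xi|\le1$ and $\varphi=0$ on
$|\xi|\ge2$. For $N\in2^{\mathbb Z}$ set
\begin{align}\label{lp}
\widehat{P_Nf}(\xi)=\bigl(\varphi(\xi/N)-\varphi(2\xi/N)\bigr)\hat f(\xi).
\end{align}
We write $\tau_yg=g(\cdot+y)$. For $a\in\mathbb C$ and $s>0$ we write
$a^{\langle s\rangle}=|a|^{s-1}a$, with $0^{\langle s\rangle}=0$.

\section{Proof of the main theorem}\label{sec2}

By scaling we may take $N=1$. Then $P_1f$ lies in the Banach space
\begin{align*}
X=\{g\in L^q(\R^d):\ \supp\hat g\subset\{\tfrac12\le|\xi|\le2\}\}.
\end{align*}
Every $g\in X$ equals $\chi*g$, where $\hat\chi\in C_c^\infty(\R^d\setminus\{0\})$
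is $1$ near the annulus. Hence $y\mapsto\tau_yg$ is smooth with values in $X$, the
operator $A=|\nabla|^\alpha$ is bounded on $X$, and $e^{-t|\nabla|^\alpha}$ is given
on $X$ by the exponential series. All this holds for $q=\infty$ as well.

Fix a real even $w\in C_c^\infty(-\frac14,\frac14)$ with $\|w\|_2=1$, and put
\begin{align*}
h(y)=\prod_{j=1}^dd^{-1/2}\,|\hat w(y_j/\sqrt d)|^2.
\end{align*}
This is an even Schwartz probability density, and $\hat h$ is supported in
$|\xi|<\frac12$. With the absolute constant $c_0=4/\int s^2|\hat w(s)|^2ds$ we thus
have
\begin{align}\label{h}
h*g=0\quad(g\in X),\qquad\int y_iy_jh(y)\,dy=\frac{4d}{c_0}\,\delta_{ij}.
\end{align}

The first lemma is needed only for $\alpha=2$.

\begin{lem}\label{lem1}
Let $1<q<\infty$ and $a,b\in\mathbb C$. Put
$D=|a^{\langle q/2\rangle}-b^{\langle q/2\rangle}|^2$ and
$B=\re\bigl[(a-b)\overline{(a^{\langle q-1\rangle}-b^{\langle q-1\rangle})}\bigr]$.
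Then $\frac{4(q-1)}{q^2}D\le B\le2D$.
\end{lem}

\begin{proof}
With $\gamma=\cos(\arg a-\arg b)$ and $m=|a||b|^{q-1}+|b||a|^{q-1}$,
\begin{align*}
D=|a|^q+|b|^q-2\gamma|ab|^{q/2},\qquad B=|a|^q+|b|^q-\gamma m.
\end{align*}
Both are affine in $\gamma$, so we may assume that $\gamma=\pm1$ and $a,b$ are real.
The upper bound then follows from $2|ab|^{q/2}\le m\le|a|^q+|b|^q$. The lower bound
is the Cauchy--Schwarz inequality
$(\int_b^a|s|^{q/2-1}ds)^2\le(a-b)\int_b^a|s|^{q-2}ds$.
\end{proof}

\begin{lem}\label{lem2}
Let $q$ and $\alpha$ be as in Theorem \ref{thm1}, and let $g\in X$ with
$\|g\|_q=1$. Let $\ell$ be a linear functional on $X$ with $\|\ell\|=\ell(g)=1$:
take $\ell(v)=\int v\,\overline{g^{\langle q-1\rangle}}\,dx$ if $1<q<\infty$, and use
the Hahn--Banach theorem if $q=1,\infty$. Then $\re\ell(Ag)\ge\kappa$, with $\kappa$
as in Corollary \ref{cor1}.
\end{lem}

\begin{proof}
Define $E(y)=\re\ell\bigl(g-\frac12\tau_yg-\frac12\tau_{-y}g\bigr)$. Since
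$|\ell(\tau_{\pm y}g)|\le1$ and $h*g=0$,
\begin{align}\label{key}
E\ge0,\qquad\int E(y)h(y)\,dy=1.
\end{align}

\emph{The case $0<\alpha<2$.} By rotation and scaling,
$(2\pi|\xi|)^\alpha=C\int(1-\cos2\pi\xi\cdot y)|y|^{-d-\alpha}dy$ with
$C=C(d,\alpha)>0$. This gives
$Ag=C\int(g-\frac12\tau_yg-\frac12\tau_{-y}g)|y|^{-d-\alpha}dy$, an absolutely
convergent integral in $X$ (check it for $\chi$ and convolve with $g$). As $h$ is
Schwartz, $C|y|^{-d-\alpha}\ge c\,h(y)$ for some $c=c(d,\alpha)>0$. By \eqref{key},
\begin{align*}
\re\ell(Ag)=C\int\frac{E(y)}{|y|^{d+\alpha}}\,dy\ge c\int E(y)h(y)\,dy=c.
\end{align*}

\emph{The case $\alpha=2$.} Expanding the product shows that
\begin{align*}
2E(y)=\re\int(\tau_yg-g)\,
\overline{(\tau_yg^{\langle q-1\rangle}-g^{\langle q-1\rangle})}\,dx.
\end{align*}
Put $u=g^{\langle q/2\rangle}\in L^2$. For every integer $n\ge1$, Lemma \ref{lem1}
and the triangle inequality give
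\begin{align*}
E(y)\le\|\tau_yu-u\|_2^2\le n^2\|\tau_{y/n}u-u\|_2^2
\le\frac{q^2}{2(q-1)}\,n^2E(y/n).
\end{align*}
By Taylor's formula, $n^2E(y/n)\to-\frac12\re\ell((y\cdot\nabla)^2g)$ as
$n\to\infty$. Integrating the limiting inequality against $h$ and using \eqref{h}
and \eqref{key}, we get
\begin{align*}
1\le\frac{q^2}{q-1}\cdot\frac d{c_0}\,\re\ell(-\Delta g).
\end{align*}
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
The corollary is Lemma \ref{lem2} for $1<q<\infty$. For the theorem, let $g,\ell$ be
as in that lemma and $s\ge0$. Then $\|g+sAg\|_q\ge\re\ell(g+sAg)\ge1+\kappa s$. By
homogeneity and iteration,
\begin{align*}
\bigl\|(I+\tfrac tnA)^ng\bigr\|_q\ge(1+\tfrac{\kappa t}n)^n\|g\|_q
\qquad\text{for all }g\in X.
\end{align*}
Let $n\to\infty$ to get $\|e^{tA}g\|_q\ge e^{\kappa t}\|g\|_q$, and take
$g=e^{-tA}P_1f$.
\end{proof}

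\section{Proof of the dependence on the dimension}\label{sec3}

We now prove Theorem \ref{thm2}. We first approximate a unimodular function in
$L^q$ by a polynomial whose frequency is slightly higher than its own. We then
enlarge this gap by composition, a familiar device for Boolean functions, see
\cite{NS}. The factor $(1+i\beta\sin t)^M$ below is a variant of the standard
superoscillating function, see \cite{ACSST}.

Let $\Omega=\R/2\pi\mathbb Z$, and give $\Omega^n$ its uniform probability measure.
Call a trigonometric polynomial on $\Omega^n$ \emph{multi-affine} if all its
frequencies $k$ lie in $\{-1,0,1\}^n$. Its \emph{levels} are the corresponding
numbers $|k|^2$, which count the nonzero entries of $k$. Fix $1<q<2$ and integers
$b\ge1/(2-q)$ and $\beta\ge4$, and set
\begin{align*}
r_\pm=1+\frac{\beta\pm3}{b\beta^2}.
\end{align*}
For $\omega>0$ and $n\ge1$ define $\Theta:\Omega^{n+1}\to\Omega$ by
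\begin{align*}
\Theta=\theta_0+\omega S_n,\qquad S_n=\sqrt{2/n}\,\sum_{j=1}^n\cos\theta_j.
\end{align*}
Because of the term $\theta_0$, the variable $\Theta$ is uniform on $\Omega$ and
independent of $|\nabla\Theta|^2=1+\frac{2\omega^2}n\sum_{j=1}^n\sin^2\theta_j$. The
latter has mean $\lambda:=1+\omega^2$.

\begin{lem}\label{lem3}
For every $\delta>0$ there are $\omega$, $n$ and a multi-affine $G$ on
$\Omega^{n+1}$ with levels in $[r_-\lambda,r_+\lambda]$ such that
$\|G-e^{i\Theta}\|_q<\delta$.
\end{lem}

\begin{proof}
For an integer $M\ge1$ put $\omega^2=b\beta^2M$ and $K=\omega^2+\beta M$. Let $F_M$
be the Fej\'er kernel of degree $M$. It is nonnegative, has mean $1$, and is
$O(M^{-1}t^{-2})$ on $[-\pi,\pi]$. Define
\begin{align*}
R(t)&=e^{-iKt}(1+i\beta\sin t)^M,\\
W_{n,t}&=e^{-\omega^2/2}\prod_{j=1}^n
\bigl(1+ie^{it}\omega\sqrt{2/n}\,\cos\theta_j\bigr),\\
G&=\frac{e^{i\theta_0}}{2\pi}\int_{-\pi}^\pi F_M(t)R(t)W_{n,t}\,dt.
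\end{align*}
A term of $W_{n,t}$ involving $l$ variables carries the factor $e^{ilt}$, so it
survives the integration only if $|l-K|\le2M$. Thus $G$ is multi-affine, and its
levels $1+l$ lie in
\begin{align*}
[\lambda+(\beta-2)M,\ \lambda+(\beta+2)M]\subset[r_-\lambda,r_+\lambda].
\end{align*}

Fix $M$ and let $n\to\infty$. Use $\log(1+z)=z-z^2/2+O(|z|^3)$, the law of large
numbers for $\frac1n\sum\cos^2\theta_j$, and the central limit theorem. They show
that $(S_n,W_{n,t})$ converges in law to $(Z,W_t)$, where $Z$ is a standard Gaussian
and
\begin{align*}
W_t=\exp\bigl(i\omega e^{it}Z+\tfrac12\omega^2(e^{2it}-1)\bigr).
\end{align*}
Moreover $\|W_{n,t}\|_2^2=e^{-\omega^2}(1+\omega^2/n)^n\le1$, which gives uniform
integrability of $q$-th powers because $q<2$. By Minkowski's inequality and
dominated convergence in $t$,
\begin{align}\label{lim}
\limsup_{n\to\infty}\|G-e^{i\Theta}\|_q
\le\frac1{2\pi}\int_{-\pi}^\pi F_M(t)\,\|R(t)W_t-W_0\|_q\,dt.
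\end{align}

It remains to show that the right side tends to $0$ as $M\to\infty$. Since
$|W_t|=\exp(-\omega Z\sin t-\omega^2\sin^2t)$, we have
\begin{align*}
\|W_t\|_q=e^{-\frac{2-q}2\omega^2\sin^2t},\qquad
|R(t)|\le e^{\frac12\beta^2M\sin^2t}.
\end{align*}
The choice of $b$ makes the product of these at most $1$, so
$\|R(t)W_t-W_0\|_q\le2$ for all $t$. Hence the range $|t|>M^{-2/3}$ contributes
$O(M^{-1/3})$ to \eqref{lim}. For $|t|\le M^{-2/3}$, with constants depending on $b$
and $\beta$,
\begin{align*}
R(t)W_t/W_0
&=\exp\bigl(it(-K+\beta M+\omega^2)+O(Mt^2)+O(\sqrt M\,|tZ|)\bigr)\\
&=\exp\bigl(O(M^{-1/6}(1+|Z|))\bigr).
\end{align*}
As $|W_0|=1$, it follows that $\|R(t)W_t-W_0\|_q\to0$ uniformly in this range. To
finish, choose $M$ large and then $n$ large.
\end{proof}

\begin{lem}\label{lem4}
For every integer $m\ge0$ and every $\delta>0$ there are $d\ge1$, a smooth $\phi$ on
$\Omega^d$ with $|\phi|=1$ and $\mathcal E:=\|\nabla\phi\|_2^2>0$, and a
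multi-affine $Q$ on $\Omega^d$ with levels in $[r_-^m\mathcal E,r_+^m\mathcal E]$,
such that $\|Q-\phi\|_q<\delta$.
\end{lem}

\begin{proof}
For $m=0$ take $d=1$ and $\phi=Q=e^{i\theta}$. Suppose $(d,\phi,Q)$ works for $m$
with error less than $\delta/2$. Take $\Theta$ and $G$ from Lemma \ref{lem3}, with an
error $\delta'$ to be chosen. For $x=(x_1,\dots,x_d)\in(\Omega^{n+1})^d$ put
\begin{align*}
\Psi(x)=(\Theta(x_1),\dots,\Theta(x_d)),\qquad\tilde\phi=\phi\circ\Psi.
\end{align*}
Let $\tilde Q$ be obtained from $Q$ by replacing each $e^{i\theta_j}$ with $G(x_j)$
and each $e^{-i\theta_j}$ with $\overline{G(x_j)}$.

The point $\Psi$ is uniform on $\Omega^d$ and independent of each
$|\nabla\Theta(x_j)|^2$. The chain rule therefore gives
$\|\nabla\tilde\phi\|_2^2=\lambda\mathcal E$. The blocks $x_j$ are disjoint, so
$\tilde Q$ is multi-affine, and a monomial of $Q$ of level $l$ produces levels in
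$[lr_-\lambda,lr_+\lambda]$. Hence $\tilde Q$ has levels in
$[r_-^{m+1}\lambda\mathcal E,r_+^{m+1}\lambda\mathcal E]$.

Finally $\|Q\circ\Psi-\tilde\phi\|_q=\|Q-\phi\|_q<\delta/2$. Writing
$G=e^{i\Theta}+(G-e^{i\Theta})$ in each monomial and using the independence of the
blocks, we also get
\begin{align*}
\|\tilde Q-Q\circ\Psi\|_q\le\bigl((1+\delta')^d-1\bigr)\sum_k|\hat Q(k)|.
\end{align*}
This is less than $\delta/2$ for $\delta'$ small. So $(\tilde\phi,\tilde Q)$ works
for $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $m=\lfloor\beta^{3/2}\rfloor$. As $\beta\to\infty$,
\begin{align*}
r_-^m\to\infty,\qquad
1\le(r_+/r_-)^m\le\Bigl(1+\frac6{b\beta^2}\Bigr)^m\to1.
\end{align*}
Let $\phi,Q$ be given by Lemma \ref{lem4}, and put $\Lambda=r_-^m\mathcal E$ and
$s=4\pi^2T/\Lambda$. By Parseval's identity and $(1-e^{-x})^2\le x$,
\begin{align*}
\|e^{s\Delta}\phi-\phi\|_q\le\|e^{s\Delta}\phi-\phi\|_2
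\le\sqrt{s\mathcal E}=2\pi\sqrt{T/r_-^m}.
\end{align*}
Since $e^{s\Delta}$ is a contraction on $L^q(\Omega^d)$, we obtain
$\|e^{s\Delta}Q\|_q\ge1-\delta-2\pi\sqrt{T/r_-^m}$, while $\|Q\|_q\le1+\delta$. Fix
$\beta$ so large and $\delta$ so small that
\begin{align}\label{torus}
\|e^{s\Delta}Q\|_q>(1-\eta)\|Q\|_q,\qquad(r_+/r_-)^m<1+\eta.
\end{align}

The periodic function $g_0(x)=Q(2\pi x/\sqrt\Lambda)$ on $\R^d$ has its frequencies
in $1\le|\xi|<1+\eta$, and
$e^{T\Delta}g_0(x)=(e^{s\Delta}Q)(2\pi x/\sqrt\Lambda)$. Take $\rho\ne0$ with
$\hat\rho\in C_c^\infty(\R^d)$ and let $g_\epsilon=\rho(\epsilon\,\cdot)g_0$. For
small $\epsilon$ this Schwartz function has the required Fourier support. As
$\epsilon\to0$,
\begin{align*}
\epsilon^{d/q}\|g_\epsilon\|_q\to\|\rho\|_q\|Q\|_q,\qquad
\epsilon^{d/q}\|\rho(\epsilon\,\cdot)e^{T\Delta}g_0\|_q
\to\|\rho\|_q\|e^{s\Delta}Q\|_q.
\end{align*}
If $p_T$ is the Gaussian kernel of $e^{T\Delta}$, Minkowski's inequality gives
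\begin{align*}
\epsilon^{d/q}\|e^{T\Delta}g_\epsilon-\rho(\epsilon\,\cdot)e^{T\Delta}g_0\|_q
\le\epsilon\,\|g_0\|_\infty\|\nabla\rho\|_q\int|y|\,p_T(y)\,dy\to0.
\end{align*}
By \eqref{torus}, $\|e^{T\Delta}g_\epsilon\|_q>(1-\eta)\|g_\epsilon\|_q$ for small
$\epsilon$. Lastly, $\int_0^{2\pi}\|\re(e^{i\vartheta}v)\|_q^q\,d\vartheta$ is a
fixed multiple of $\|v\|_q^q$. So the same strict inequality holds for the real
function $g=\re(e^{i\vartheta}g_\epsilon)$ for some $\vartheta$.
\end{proof}

\end{document}
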